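\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\tg}{\widetilde g}

\begin{document}

\title{Sharp Bounds on Rent Dissipation\\ in Dynamic Multi-battle Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine exactly how much rent a two-player multi-battle contest can dissipate if it can end after $L$ battles, for every $L$ and every homogeneous, strictly concave success function. With lottery battles the players keep at least $(2\sqrt3-3)2^{1-L}$ of the prize. This is optimal, and improves the bound $4^{-L}$ of Deng, Fu, Li and Wu. For success functions with nonincreasing elasticity, we then bound dissipation away from one uniformly over all exchangeable contests of bounded length in which no player prefers to lose a battle. Exchangeability alone is not enough: the tug-of-war has history-dependent equilibria that dissipate almost all rent. Finally, we strengthen both directions of the transient dominance characterization of almost-full dissipation, and show that it cannot require a change of leader.

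\begin{description}
\item[Keywords:] multi-battle contests, rent dissipation, exchangeability, tug-of-war
\item[JEL Classification Codes:] C73, D72, D74.
\end{description}
\end{abstract}

\section{Introduction}

A playoff series, a primary season and a patent race are each settled by a string of costly encounters. How hard the rivals fight depends on the rule that turns those encounters into a final winner. A sports league may want a rule under which they spend nearly the whole prize, while a legislature writing rules for litigation may want the opposite. Both need to know how much rent a rule can dissipate.

\citet{DFLW}, henceforth DFLW, study this question for arbitrary rules and reach three conclusions. First, if the contest can end after $L$ battles, the players keep at least a share $\phi(1)^L$ of the prize, where $\phi(1)$ is a player's share in one symmetric battle. Second, dissipation stays away from one in several \emph{exchangeable} contests, where only the score matters and not the order of wins. Third, dissipation is almost full exactly when the equilibrium has a property that they call transient dominance. We sharpen each conclusion.

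Our first result replaces $\phi(1)^L$ by the best possible bound, for every $L$ and every success function (Theorem~\ref{thm:L}). The bound is given by an explicit recursion, which we solve for all Tullock battles (Corollary~\ref{cor}). For lottery battles it is $(2\sqrt3-3)2^{1-L}$, compared with $\phi(1)^L=4^{-L}$. If no player ever prefers to lose a battle, the best bound is within a factor of two of $\lambda^L$, where $\lambda\approx0.637$.

We next turn to exchangeability. DFLW treat the symmetric Markov equilibrium of the tug-of-war, and limits of nested sequences of symmetric contests. For the latter they assume that payoffs converge. Their argument controls an average along the sequence, and so leaves open whether an individual contest can dissipate almost everything. We obtain one bound for all exchangeable contests of bounded length, symmetric or not, in which no player prefers to lose a battle (Theorem~\ref{thm:ex}). A tug-of-war tie-break with Markov play may be appended. This result needs an elasticity condition, which Tullock and serial success functions satisfy. The restriction on play cannot simply be dropped, because the ordinary tug-of-war with lottery battles has subgame-perfect equilibria that dissipate almost all rent (Theorem~\ref{thm:tow}).

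Finally, we examine transient dominance. DFLW prove its necessity by observing that both players have small values before the first battle, which says nothing about how play unfolds. We show that their values must stay small through many defeats of the favorite, and we find the best constant in the sufficiency direction (Theorem~\ref{thm:td}). The identity of the favorite, however, need never change (Proposition~\ref{prop:perm}).

\paragraph{Related literature}
The race and tug-of-war models go back to \citet{HV}. \citet{KP} and \citet{KK} analyze discouragement in races. \citet{KST} study the tug-of-war with Tullock battles, and \citet{ET} introduce exchangeability in this setting.

DFLW is the closest paper. We use its model, its idea of working backward along a shortest history, and the recursion for winning streaks from its analysis of consecutive-win contests. What we add for Theorem~\ref{thm:L} is to weight the two players' payoffs separately and to construct matching contests. Theorem~\ref{thm:ex} rests on an ordering of incentives that survives backward induction, combined with a drift argument of Foster--Lyapunov type.

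\citet{Ham} shows that the tug-of-war with lottery battles has many Markov equilibria, each with fighting concentrated around a different state. The Markov equilibria in our proof of Theorem~\ref{thm:tow} come from his construction, and we rederive the part that we need. Using several continuation equilibria as rewards and punishments is familiar from \citet{BK}.

\section{Model}

Two risk-neutral players, $A$ and $B$, compete for a prize through successive battles. Since the success function is homogeneous, we normalize the prize to $1$.

\subsection{Component Battles}

In each battle the players simultaneously choose efforts $x_A,x_B\ge0$ at unit cost. Player $A$ wins with probability $\gamma(x_A/x_B)$, or $1/2$ if both efforts are zero. The following is maintained throughout.

\begin{assumption}\label{ass:sf}
The function $\gamma:[0,\infty]\to[0,1]$ is continuous, with $\gamma(0)=0$ and $\gamma(\theta)+\gamma(1/\theta)=1$. On $(0,\infty)$ it is continuously differentiable and strictly concave.\footnote{DFLW state weak concavity, but use the strict monotonicity of $\phi$, which amounts to strict concavity.}
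\end{assumption}

\emph{Tullock} battles have $\gamma(\theta)=\theta^r/(1+\theta^r)$ with $r\in(0,1]$, and \emph{lottery} battles have $r=1$. \emph{Serial} battles have $\gamma(\theta)=\theta^r/2$ for $\theta\le1$, with $r\in(0,1)$. Put
\[
f(\theta):=\theta\gamma'(\theta)=f(1/\theta)>0,\qquad \phi(\theta):=\gamma(\theta)-f(\theta).
\]
Then $\phi$ is continuous, positive and strictly increasing, and $\phi(1/\theta)=1-\gamma(\theta)-f(\theta)$. Hence
\begin{equation}\label{eq:phi}
\phi(\theta)+\phi(1/\theta)=1-2f(\theta)<1,\qquad \phi(\theta)\ge2\gamma(\theta)-1 .
\end{equation}
In particular, $\phi(1)<1/2$ and $\phi(\theta)\to1$ as $\theta\to\infty$. A player's \emph{stake} $\Delta_\ell$ is what he gains by winning the battle rather than losing it.

\begin{lemma}[\citealp{MY}; DFLW, Lemma 1]\label{lem:single}
If $\Delta_A,\Delta_B>0$ and $\theta=\Delta_A/\Delta_B$, the battle has a unique pure-strategy equilibrium. Efforts are $x_\ell=f(\theta)\Delta_\ell$, and $A$ wins with probability $\gamma(\theta)$. The payoffs, relative to losing, are $\phi(\theta)\Delta_A$ and $\phi(1/\theta)\Delta_B$.
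\end{lemma}

A player with a nonpositive stake exerts no effort. If both stakes are nonpositive, the battle is therefore a \emph{coin toss}. If exactly one is positive, its holder has no best response, so this case does not occur in equilibrium.

\subsection{Contest Architecture}

A history $h$ lists the winners of past battles. A contest specifies the histories at which play stops and who then receives the prize. If play never stops, each player receives $1/2$. The \emph{minimum length} of a contest is the length of its shortest terminal history. A contest has \emph{bounded length} if all its histories are shorter than some constant.

An \emph{equilibrium} is a pure-strategy subgame-perfect equilibrium in which efforts depend on the past only through $h$. A contest of bounded length has at most one. Write $V(h)=(V_A(h),V_B(h))$ for the continuation values and $S(h)$ for their sum. Values are nonnegative, and $S(h)\le1$. The \emph{retained rent} $R$ is the value of $S$ at the empty history, so expected total effort is $1-R$.

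Let $P=(a,b)$ and $P'=(a',b')$ be the values after $A$ and $B$, respectively, win the battle at $h$. The stakes are $\Delta_A=a-a'$ and $\Delta_B=b'-b$. If both are positive, with ratio $\theta$, then
\begin{equation}\label{eq:zeta}
V(h)=\zeta(P,P'):=\bigl(a'+\phi(\theta)\Delta_A,\ b+\phi(1/\theta)\Delta_B\bigr).
\end{equation}
In a coin toss $V(h)=(P+P')/2$. We also set $\zeta(P,P):=P$.

An equilibrium is \emph{monotone} if no stake is ever negative. In that case the two stakes in each battle are both positive or both zero.

\section{Analysis: How Much Rent Must Remain}

\subsection{The Optimal Bound for a Given Minimum Length}

Theorem 1 of DFLW gives $R\ge\phi(1)^L$ for contests of minimum length $L$. Its proof follows the sum $S$ along a shortest history. But how far $S$ can fall in one battle depends on how it is divided between the players. We therefore follow weighted sums $xV_A+yV_B$. For $x,y>0$ let
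\[
g(x,y):=\inf_{\theta>0}\Bigl\{x\,\phi(\theta)+y\,\frac{\phi(1/\theta)}{\theta}\Bigr\},
\qquad \tg(x,y):=\min\{g(x,y),\,x/2\}.
\]
Define $w_0(x,y):=\min\{x,y\}$ and
\begin{equation}\label{eq:w}
w_{L+1}(x,y):=\min\bigl\{w_L(\tg(x,y),\,y),\ w_L(x,\,\tg(y,x))\bigr\}.
\end{equation}
Define $w_L^+$ in the same way with $g$ in place of $\tg$.

\begin{theorem}[Optimal Bound on Rent Dissipation]\label{thm:L}
Let $L\ge1$. Over all contests of minimum length at most $L$ and all their equilibria, the supremum of expected total effort is $1-w_L(1,1)$. Over monotone equilibria it is $1-w_L^+(1,1)$. Both suprema are approached by contests of bounded length.
\end{theorem}

The nearly optimal contests have a simple shape. One sequence of outcomes ends the contest within $L$ battles. Every departure from it starts a side contest that is almost worthless to one player and has a carefully chosen value to the other.

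\begin{corollary}\label{cor}
Let $\kappa:=\tg(1,1)$.
\begin{enumerate}
\item[(i)] For every success function, $w_L(1,1)\ge\kappa^L>\phi(1)^L$.
\item[(ii)] For Tullock battles, $w_L(1,1)=\kappa\,2^{1-L}$.
\item[(iii)] For lottery battles, $\kappa=2\sqrt3-3$ and $\lambda^L/2\le w_L^+(1,1)\le\lambda^L$. Here $\lambda:=3/[2\theta_*(1+\theta_*)]\approx0.6369$, where $\theta_*\approx1.1141$ is the positive root of $4\theta^4(1+\theta)=3(1+3\theta)$.
\end{enumerate}
\end{corollary}

For example, with lottery battles and $L=10$, the earlier bound on retained rent is about $10^{-6}$. The optimal bound is about $9\times10^{-4}$, and it exceeds $5\times10^{-3}$ for monotone equilibria.

\subsection{Exchangeable Contests}

A contest is \emph{exchangeable} if histories with the same score lead to the same subgame or the same final outcome. One example is the \emph{tug-of-war with margin $N$}, won by the first player to lead by $N$ battles. In this subsection only, we impose a further condition.

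\begin{assumption}\label{ass:el}
The elasticity $\theta\gamma'(\theta)/\gamma(\theta)$ is nonincreasing in $\theta$.
\end{assumption}

The elasticity is $r(1-\gamma)$ for Tullock battles and $r\min\{1,(1-\gamma)/\gamma\}$ for serial battles, so both qualify. Call a history \emph{undecided} if its value is neither $(1,0)$ nor $(0,1)$.

\begin{theorem}[Uniform Bound for Exchangeable Contests]\label{thm:ex}
Under Assumption~\ref{ass:el}, there are constants $C<\infty$ and $\alpha>0$, depending only on $\gamma$, with the following property. Consider a monotone equilibrium of an exchangeable contest, and suppose that either
\begin{enumerate}
\item[(a)] the contest has bounded length; or
\item[(b)] from some date on the contest is a tug-of-war, and values depend only on the score before that date and only on the lead afterward.
\end{enumerate}
If $h$ and $h'$ are undecided histories of equal length, and $A$ has $d\ge1$ more wins in $h'$ than in $h$, then
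\begin{equation}\label{eq:disc}
[1-V_B(h)]\,[1-V_A(h')]\le C\,2^{-d}.
\end{equation}
Moreover, expected total effort is at most $1-\alpha$.
\end{theorem}

Inequality \eqref{eq:disc} is a general form of the discouragement effect. At every date, a bounded change in the score takes the contest from nearly won by $B$ to nearly won by $A$. The theorem covers every best-of-$(2K+1)$ contest, every race with a head start, and every bounded-length rule with upper and lower winning thresholds that vary over time.

The proof compares stakes across all scores at a given date. The ratio of $A$'s stake to $B$'s rises with $A$'s score at a guaranteed rate, so only boundedly many scores are closely contested. This prevents the stakes from spreading over many scores as we move backward in time.

\subsection{Tug-of-War Contests: When Play Depends on the History}

Theorem 2 of DFLW bounds dissipation in the symmetric Markov equilibrium of the tug-of-war, uniformly in the margin. Case (b) above covers asymmetric Markov equilibria too. No such bound holds for all equilibria.

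\begin{theorem}[Almost-Full Dissipation in Tug-of-War]\label{thm:tow}
Suppose that battles are lotteries, and let $\epsilon>0$. For all sufficiently large $N$, the tug-of-war with margin $N$ has an equilibrium in which every stake is positive and expected total effort exceeds $1-\epsilon$.
\end{theorem}

For large $N$ there is one Markov equilibrium that gives $A$ almost the whole prize from any moderate lead, and another that does the same for $B$. The players can use the order of the early outcomes to select between them. They thereby play a non-exchangeable contest inside an exchangeable one.

\section{A Sharper Condition for Almost-Full Rent Dissipation}

The \emph{favorite} in a battle is the player with the larger stake, or $A$ in case of a tie. An \emph{upset} is a battle that the favorite loses, not counting battles in which both stakes are zero.

\begin{definition}
Let $\epsilon\in(0,1)$ and let $k\ge0$ be an integer. An equilibrium has \emph{$(\epsilon,k)$-transient dominance} if there are sets $H_A^-,H_B^-$ of nonterminal histories such that
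\begin{enumerate}
\item[(i)] every $h\in H_\ell^-$ has $V_\ell(h)\le\epsilon$ and contains at least $k$ upsets;
\item[(ii)] play reaches both sets with probability at least $1-\epsilon$.
\end{enumerate}
\end{definition}

The case $k=0$ is DFLW's definition. Their Theorem 4 shows that it implies $R\le4\epsilon$, and obtains the converse by letting both sets consist of the empty history. That choice is unavailable when $k\ge1$.

\begin{theorem}[Transient Dominance after Many Upsets]\label{thm:td}
Let $\nu:=8\log(1/\phi(1))$.
\begin{enumerate}
\item[(i)] If an equilibrium has $(\epsilon,0)$-transient dominance, then $R\le3\epsilon$. The constant $3$ cannot be lowered.
\item[(ii)] If $R\le\epsilon\,(2^{-k}\epsilon)^{\nu}$, the equilibrium has $(\epsilon,k)$-transient dominance.
\end{enumerate}
Thus $R\to0$ along a sequence of equilibria if and only if, for every $\epsilon$ and $k$, they eventually have $(\epsilon,k)$-transient dominance.
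\end{theorem}

DFLW interpret their property as saying that a lead is almost certain to be reversed. One might hope to prove that such a reversal is necessary for almost-full dissipation. It is not.

\begin{proposition}[Dissipation under Permanent Dominance]\label{prop:perm}
For Tullock battles and any $\epsilon\in(0,1)$, there is a contest of bounded length whose equilibrium has positive stakes, $R<\epsilon$, and the following property. With probability at least $1-\epsilon$, player $A$ wins the prize, and at every battle along the way $V_B\le\epsilon V_A$ and $A$'s chance of winning that battle is at least $1-\epsilon$.
\end{proposition}

Here an upset does not put $B$ ahead. It only forces $A$ to start an expensive winning streak again.

\section{Conclusion}

We have found the exact limit that the minimum length of a contest places on rent dissipation. We have also shown that exchangeability limits dissipation at every length when play follows the score, but can fail to do so when play follows the whole history.

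Theorem~\ref{thm:ex} is not the most general statement one could want. We do not know whether it holds without Assumption~\ref{ass:el}, which DFLW do not need for their averaged bound. Nor do we know whether it extends to non-monotone equilibria, or to all score-dependent equilibria of unbounded contests. We have not tried to optimize $\alpha$.

\appendix

\section{Single Battles and Winning Streaks}

Letting $\theta\to\infty$ in the definition of $g$ gives $g(x,y)\le x$. Treating $\theta\ge1$ and $\theta\le1$ separately gives $g(x,y)\ge\phi(1)\min\{x,y\}$.

\begin{lemma}\label{lem:step}
Let $x,y>0$.
\begin{enumerate}
\item[(i)] If $P=(a,b)$ and $P'=(a',b')$ are nonnegative vectors with $a>a'$ and $b<b'$, then
\[
(x,y)\cdot\zeta(P,P')\ge\max\{g(x,y)a+yb,\ xa'+g(y,x)b'\}.
\]
\item[(ii)] In any equilibrium, if $h'$ is an immediate successor of $h$ and $V(h')=(a,b)$, then
\[
(x,y)\cdot V(h)\ge\min\{\tg(x,y)a+yb,\ xa+\tg(y,x)b\}.
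\]
In a monotone equilibrium, $\tg$ may be replaced by $g$.
\end{enumerate}
In particular, $S(h)\ge\phi(1)S(h')$, as in DFLW.
\end{lemma}

\begin{proof}
By \eqref{eq:zeta},
\begin{equation}\label{eq:id}
(x,y)\cdot\zeta(P,P')=xa'+yb+\Bigl[x\phi(\theta)+y\frac{\phi(1/\theta)}\theta\Bigr](a-a').
\end{equation}
Both $x$ and the bracket are at least $g(x,y)$. This gives the first bound in (i), and the second is symmetric. Part (ii) follows if the stakes are positive, and is immediate if both are zero. In a coin toss, $V(h)\ge(a,b/2)$ if $h'$ follows a win by $A$, and $V(h)\ge(a/2,b)$ if it follows a win by $B$.
\end{proof}

Define
\[
\psi(\theta):=\frac{\theta\phi(\theta)}{1-\phi(1/\theta)},\qquad
\chi(\theta):=\frac{\theta[1-\phi(\theta)]}{\phi(1/\theta)}.
\]
By \eqref{eq:phi}, $\psi(\theta)<\theta<\chi(\theta)$.

\begin{lemma}\label{lem:comm}
Under Assumption~\ref{ass:el}, $\psi$ and $\chi$ are increasing and $\chi(\psi(\theta))\le\psi(\chi(\theta))$ for all $\theta>0$.
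\end{lemma}

\begin{proof}
The function $\omega:=(\gamma+f)/(\gamma-f)$ is nonincreasing, because $f/\gamma$ is. We have $\psi(\theta)=\theta/\omega(\theta)$ and $\chi(\theta)=\theta\omega(1/\theta)$, so both are increasing. Since $\psi(\theta)<\theta<\chi(\theta)$,
\[
\chi(\psi(\theta))=\theta\,\frac{\omega(1/\psi(\theta))}{\omega(\theta)}
\le\theta\,\frac{\omega(1/\theta)}{\omega(\chi(\theta))}=\psi(\chi(\theta)).\qedhere
\]
\end{proof}

Fix a payoff pair $Z=(z_A,z_B)$ with $z_A<1$ and $z_B>0$. In the \emph{$n$-streak with fallback $Z$}, player $A$ receives the prize if he wins $n$ battles in a row, and his first loss leads to payoffs $Z$. Its value $P^n=(a_n,b_n)$ satisfies $P^0=(1,0)$ and $P^{n+1}=\zeta(P^n,Z)$. Put $m_n:=a_n-z_A$, $\mu_n:=z_B-b_n$ and $\theta_n:=m_n/\mu_n$. Then
\begin{equation}\label{eq:streak}
m_{n+1}=\phi(\theta_n)m_n,\qquad \mu_{n+1}=[1-\phi(1/\theta_n)]\mu_n,\qquad \theta_{n+1}=\psi(\theta_n).
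\end{equation}
All stakes are therefore positive. Since $\psi$ is continuous and $\psi(\theta)<\theta$, we have $\theta_n\downarrow0$, and hence $m_n\downarrow0$.

Call a contest \emph{regular} if it has bounded length and an equilibrium in which all stakes are positive. We include the two contests that award the prize at once. Let $W$ be the closure of the set of payoff pairs of regular contests. It is symmetric. By continuity, it contains $\zeta(P,P')$ whenever $P,P'\in W$ give positive stakes.

\begin{lemma}\label{lem:axes}
The set $W$ contains $(t,0)$ and $(0,t)$ for every $t\in[0,1]$.
\end{lemma}

\begin{proof}
A single battle gives $(\phi(1),\phi(1))\in W$. Suppose that $(s,s)\in W$ with $s>0$, and take streaks with this fallback. Choose $n$ with $\theta_n\le1$. Then $\zeta((a_n,b_n),(b_n,a_n))=(s',s')\in W$, where
\[
0<s'=s+\phi(1)m_n-[1-\phi(1)]\mu_n<s.
\]
As $W$ is closed, it follows that $(s,s)\in W$ for arbitrarily small $s>0$.

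For such $s$, every $P^n$ lies in $W$ and has $b_n<s$, while $a_n$ decreases from $1$ to $s$. Since $\theta_n\ge m_n/s$,
\[
a_n-a_{n+1}\le m_n[1-\phi(m_n/s)]\le\max\{\sqrt s,\ 1-\phi(1/\sqrt s)\}.
\]
This bound tends to zero with $s$, so every $(t,0)$ is a limit of points of $W$.
\end{proof}

\section{Proofs for Main Results}

\subsection{Proof of Theorem~\ref{thm:L}}

By induction, $w_L$ and $w_L^+$ are positive, symmetric, nondecreasing, homogeneous of degree one, and at most $\min\{x,y\}$.

\textbf{Step 1 (the bound).} We claim that $(x,y)\cdot V(h)\ge w_L(x,y)$ whenever the contest can end within $L$ battles of $h$. If $h$ is terminal, the left side is at least $\min\{x,y\}$. Otherwise, apply Lemma~\ref{lem:step}(ii) to the next history on a shortest path, and use induction on $L$ and \eqref{eq:w}. The same argument gives $w_L^+$ for monotone equilibria.

\textbf{Step 2 (sharpness).} Let $W_L$ be the closure of the set of equilibrium payoffs of contests with bounded length and minimum length at most $L$. We show by induction that, for all $x,y>0$, some $Q\in W_L$ has $(x,y)\cdot Q=w_L(x,y)$. This is clear for $L=0$.

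For the inductive step, suppose by symmetry that $w_{L+1}(x,y)=w_L(\tg(x,y),y)$. Choose $P=(a,b)\in W_L$ with
\[
\tg(x,y)a+yb=w_{L+1}(x,y).
\]
If $a=0$, take $Q=P$. So assume that $a>0$, and hence $b<1$.

Suppose first that $\tg(x,y)=x/2$. For small $\eta>0$, Lemma~\ref{lem:axes} gives $(0,b+\eta)\in W$. Consider a battle in which a win by $A$ leads to a contest with payoffs near $(0,b+\eta)$, and a win by $B$ leads to one with payoffs near $P$. Both stakes are negative, so it is a coin toss. Passing to the limit and letting $\eta\to0$ gives $Q=(a/2,b)\in W_{L+1}$, as required.

Otherwise $\tg(x,y)=g(x,y)<x$. The expression defining $g$ tends to $\infty$ as $\theta\to0$ and to $x$ as $\theta\to\infty$, so some $\theta$ attains the infimum. Put $b':=b+a/\theta$ and $Q:=\zeta(P,(0,b'))$. By \eqref{eq:id}, $(x,y)\cdot Q=w_{L+1}(x,y)$. It remains to check that $(0,b')$ is feasible. The second bound in Lemma~\ref{lem:step}(i) gives
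\[
w_{L+1}(x,y)\ge g(y,x)\,b'\ge w_L(x,\tg(y,x))\,b'\ge w_{L+1}(x,y)\,b'.
\]
Thus $b'\le1$. By Lemma~\ref{lem:axes}, $(0,b')\in W$, and so $Q\in W_{L+1}$.

For $w_L^+$, define $W_L$ using regular contests only and replace $\tg$ by $g$. If $a=0$ or $g(x,y)=x$, take $Q=P$. Otherwise the preceding paragraph applies. \qed

\subsection{Proof of Corollary~\ref{cor}}

\textbf{Part (i).} We have $w_{L+1}(1,1)=w_L(\kappa,1)\ge\kappa\,w_L(1,1)$. The function $K(\theta):=\phi(\theta)+\phi(1/\theta)/\theta$ satisfies $K(1/\theta)=\theta K(\theta)$, so its infimum may be taken over $[1,\infty)$. There it is continuous, exceeds $\phi(1)$, and tends to $1$. Hence $\kappa>\phi(1)$.

\textbf{Part (ii).} For Tullock battles, $f=r\gamma(1-\gamma)\le1/4$. Thus $\phi(\theta)+\phi(1/\theta)\ge1/2$ and $\phi(1)\ge1/4$. Using the first inequality for $\theta\le1$ and the second for $\theta\ge1$, we get $g(2,1)\ge1/2$.

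We claim that also $g(1,2)\ge1/2$, that is, $\phi(\theta)+2\phi(1/\theta)/\theta\ge1/2$ for all $\theta$. This is clear for $\theta\le2$. For $\theta>2$ put $D:=\gamma(\theta)-1/2$. Since $f$ decreases on $[1,\infty)$, we have $D=\int_1^\theta f(s)\,ds/s\ge f(\theta)\log\theta$. If $\theta\ge e$, then $\phi(\theta)\ge1/2$. If $2<\theta<e$, then $f(\theta)\le f(2)=r2^r/(1+2^r)^2\le2/9$, since this expression increases in $r\in(0,1]$. Therefore
\begin{align*}
\theta\Bigl[\phi(\theta)+\frac{2\phi(1/\theta)}\theta-\frac12\Bigr]
&=1+(\theta-2)D-(\theta+2)f(\theta)\\
&\ge1-\tfrac29\bigl[\theta+2-(\theta-2)\log2\bigr]>0 .
\end{align*}

It follows that
\[
w_{n+1}(1,2)\ge\min\{w_n(\tfrac12,2),\,w_n(1,\tfrac12)\}\ge\tfrac12w_n(1,2),
\]
so $w_n(1,2)\ge2^{-n}$. As $\kappa\le1/2$, we obtain $w_L(1,1)=w_{L-1}(\kappa,1)\ge\kappa\,w_{L-1}(1,2)\ge\kappa2^{1-L}$. Always updating the first argument in \eqref{eq:w} gives the reverse inequality.

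\textbf{Part (iii).} Here $\phi(\theta)=\theta^2/(1+\theta)^2$, so $g(x,1)=\inf_\theta\,(x\theta^3+1)/[\theta(1+\theta)^2]$. The unique critical point is the minimizer, and it gives the parametrization
\begin{equation}\label{eq:par}
x=\frac{1+3\theta}{2\theta^3},\qquad g(x,1)=\frac3{2\theta(1+\theta)}.
\end{equation}
At $x=1$ we get $\theta=(1+\sqrt3)/2$ and $g(1,1)=2\sqrt3-3<1/2$. At $\theta=\theta_*$ we get $g(1/\lambda,1)=\lambda$. Hence $w^+_{n+1}(1/\lambda,1)\le w_n^+(\lambda,1)=\lambda w_n^+(1/\lambda,1)$, and $w_L^+(1,1)\le w_L^+(1/\lambda,1)\le\lambda^L$.

For the lower bound, write $w_L^+(1,1)=\min\{x_L,y_L\}$, where $(x_L,y_L)$ is obtained from $(1,1)$ by $L$ updates of one weight at a time. Consider one update. Let $z$ and $z'$ be the logarithm of the ratio of the updated weight to the other weight, before and after. By \eqref{eq:par},
\[
\delta:=z-z'=\log\Bigl[\Bigl(1+\frac1\theta\Bigr)\Bigl(1+\frac1{3\theta}\Bigr)\Bigr]\le\frac4{3\theta},\qquad
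\sigma:=z+z'=\log\frac{3(1+3\theta)}{4\theta^4(1+\theta)}.
\]
Differentiation shows that $\sigma$ decreases in $\theta$ and that $d\delta/d\sigma=1/(2+3\theta)$. Moreover,
\begin{align*}
\theta\frac{d}{d\theta}\log\bigl[\delta^2(2+3\theta)\bigr]
&=\frac{3\theta}{2+3\theta}-\frac{4(1+2\theta)}{\delta(1+\theta)(1+3\theta)}\\
&\le3\theta\Bigl[\frac1{2+3\theta}-\frac{1+2\theta}{(1+\theta)(1+3\theta)}\Bigr]<0 .
\end{align*}
So $1/\delta$, whose derivative in $\sigma$ is $-1/[\delta^2(2+3\theta)]$, is convex in $\sigma$. At $\sigma=0$ we have $\theta=\theta_*$ and $\delta=\delta_*:=-2\log\lambda$. The tangent there gives $1/\delta\ge(1-c\sigma)/\delta_*$, where $c:=1/[\delta_*(2+3\theta_*)]$. Equivalently,
\[
\delta\le\delta_*+c\,(z^2-z'^2).
\]
Sum over the $L$ updates and put $z_L:=\log(x_L/y_L)$. This yields $-\log(x_Ly_L)\le L\delta_*-cz_L^2$, so
\[
\log\min\{x_L,y_L\}\ge L\log\lambda+\frac{cz_L^2-|z_L|}2\ge L\log\lambda-\frac1{8c}.
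\]
Finally, $1/(8c)<0.61<\log2$. \qed

\subsection{Proof of Theorem~\ref{thm:ex}}

A \emph{profile} is a sequence $P_k=(a_k,b_k)$, $k\in\mathbb Z$, with $a_k$ nondecreasing, $b_k$ nonincreasing and $a_k+b_k\le1$, which equals $(0,1)$ for small $k$ and $(1,0)$ for large $k$. It will list the values at one date, indexed by $A$'s number of wins. The gaps
\[
m_k:=a_{k+1}-a_k,\qquad \mu_k:=b_k-b_{k+1}
\]
are two probability distributions on $\mathbb Z$. Let $X$ and $Y$ be independent with these respective laws, and put
\[
\Phi:=\mathbb E\,2^{X-Y}.
\]
Since $\Pr(X<k)=a_k\le1-b_k=\Pr(Y<k)$, the variable $X$ stochastically dominates $Y$.

Call a profile \emph{separated} if $m$ and $\mu$ have the same support, this support is an interval, and the ratios $\theta_k:=m_k/\mu_k$ satisfy
\begin{equation}\label{eq:sep}
\chi(\theta_k)\le\psi(\theta_{k+1})
\end{equation}
whenever $k$ and $k+1$ lie in it. In particular, $\theta_k$ is increasing.

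We use two operations. A \emph{step} replaces $P_k$ by $\zeta(P_{k+1},P_k)$ for every $k$. A \emph{truncation} to an interval $[i,j]$ replaces $P_k$ by $(0,1)$ for $k<i$ and by $(1,0)$ for $k>j$. Both preserve $a_k+b_k\le1$. A \emph{round} is a step followed by a truncation.

\textbf{Step 1 (rounds preserve separation).} After a step, the gaps are
\begin{equation}\label{eq:gaps}
\begin{aligned}
m_k'&=[1-\phi(\theta_k)]m_k+\phi(\theta_{k+1})m_{k+1},\\
\mu_k'&=\phi(1/\theta_k)\mu_k+[1-\phi(1/\theta_{k+1})]\mu_{k+1},
\end{aligned}
\end{equation}
where terms outside the support are zero. The two first terms have ratio $\chi(\theta_k)$, and the two second terms have ratio $\psi(\theta_{k+1})$. The new ratio $\theta_k'$ is a weighted average of those that are present. By \eqref{eq:sep}, every $k$ in the old support therefore has $\theta'_{k-1}\le\psi(\theta_k)$ and $\theta'_k\ge\chi(\theta_k)$. Lemma~\ref{lem:comm} gives
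\[
\chi(\theta'_{k-1})\le\chi(\psi(\theta_k))\le\psi(\chi(\theta_k))\le\psi(\theta'_k),
\]
which is \eqref{eq:sep} for the new profile.

A truncation replaces $X$ and $Y$ by their projections onto $[i-1,j]$. It pools the gaps at each end of the support. Since $\theta_k$ is increasing, pooling can only lower the first remaining ratio and raise the last. So \eqref{eq:sep} is preserved, vacuously if only one gap remains.

\textbf{Step 2 (a drift inequality).} We find a constant $C$ such that, in any round starting from a separated profile,
\begin{equation}\label{eq:drift}
\Phi\le C\ \Rightarrow\ \Phi_{\rm new}\le C,\qquad \Phi>C\ \Rightarrow\ \Phi_{\rm new}<\Phi.
\end{equation}
Write $\Phi=FG$, where $F:=\sum_k2^km_k$ and $G:=\sum_k2^{-k}\mu_k$. Define the weighted averages
\[
s_A:=\frac1F\sum_k2^km_k[1-\phi(\theta_k)],\qquad
s_B:=\frac1G\sum_k2^{-k}\mu_k[1-\phi(1/\theta_k)].
\]
By \eqref{eq:gaps}, a step turns $F$ into $F(1+s_A)/2$ and $G$ into $G(1+s_B)$. It thus turns $\Phi$ into
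\[
\Phi'=\tfrac12(1+s_A)(1+s_B)\,\Phi.
\]
Stochastic dominance gives $\sum_k2^k\mu_k\le F$. Hence the indices with $\theta_k\le1/2$ carry at most half of the weight in $s_A$. It follows that $s_A\le1-c$, where $c:=\phi(1/2)/2$. Symmetrically, $s_B\le1-c$.

If $\min\{s_A,s_B\}\le c/2$, we conclude that $\Phi'\le(1-c^2/4)\Phi$.

Suppose instead that both averages exceed $c/2$. Fix $\Theta>1$ with $1-\phi(\Theta)\le c/4$. The indices with $\theta_k\le\Theta$ then carry weight more than $c/4$ in $s_A$. If $k_+$ is the largest of them, $cF/4<2^{k_+}$. Likewise $cG/4<2^{-k_-}$, where $k_-$ is the smallest index with $\theta_k\ge1/\Theta$. Let $\rho>1$ be the minimum of $\chi(\theta)/\theta$ on $[1/\Theta,\Theta]$. For $k_-\le k\le k_+$, the ratios $\theta_k$ lie in this interval, and by \eqref{eq:sep} they grow by a factor of at least $\rho$ from one index to the next. So $k_+-k_-\le J:=2\log\Theta/\log\rho$. Therefore $\Phi\le C_0:=2^{J+4}/c^2$ and $\Phi'\le2C_0$.

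After projection onto an interval, the difference $X-Y$ is at most the positive part of what it was before. A truncation thus adds at most $1$ to $\Phi$, and
\[
\Phi_{\rm new}\le\max\{(1-c^2/4)\Phi,\ 2C_0\}+1.
\]
This proves \eqref{eq:drift} with $C:=2C_0+1>4/c^2$.

\textbf{Step 3 (the equilibrium is generated by rounds).} Values depend only on the score. This follows from backward induction in case (a) and is assumed in case (b). We may suppose that the empty history is undecided. A battle with positive stakes gives both players positive values, so every successor of a decided history is decided.

Let $I_n$ be the set of $A$'s scores at undecided histories of length $n$. Suppose that $I_{n-1}$ is a nonempty interval. Its successors form the interval $I_{n-1}\cup(I_{n-1}+1)$. Along it $V_A$ is nondecreasing and $V_B$ is nonincreasing, because stakes are nonnegative. So the scores with value $(0,1)$ form an initial segment, those with value $(1,0)$ form a final segment, and $I_n$ is the interval between them.

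Extend these values by $(0,1)$ on the left and $(1,0)$ on the right to obtain a profile $\Pi_n$. If $I_n$ is nonempty, \eqref{eq:zeta} shows that $\Pi_n$ is obtained from $\Pi_{n+1}$ by a step and truncation to $I_n$.

\textbf{Step 4 (every $\Pi_n$ has $\Phi\le C$).} Suppose that some $I_n$ is empty, as it must be in case (a). At the first such date, $\Pi_n$ jumps directly from $(0,1)$ to $(1,0)$. It is separated and has $\Phi=1$. Steps 1 and 2 then apply to all earlier dates.

Otherwise we are in case (b). Let $N$ be the margin. If the stakes vanished at one lead, the values at that lead and its two neighbors would coincide. By \eqref{eq:zeta} the stakes would then vanish at its nonterminal neighbors, and hence everywhere, which is impossible. So all stakes in the tug-of-war are positive.

Let $\vartheta_x$ be the ratio of the stakes when $A$ leads by $x$. Consider $A$'s gain divided by $B$'s loss when the lead moves from $x$ to $x+1$. Computing it from \eqref{eq:zeta} at each of the two leads gives
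\[
\chi(\vartheta_x)=\psi(\vartheta_{x+1}),
\]
which is Lemma 2 of DFLW. Hence $\chi(\vartheta_x)<\chi(\vartheta_{x+1})=\psi(\vartheta_{x+2})$. For all large $n\equiv N\pmod2$, the ratios of $\Pi_n$ are $\vartheta_{1-N},\vartheta_{3-N},\dots,\vartheta_{N-1}$, so $\Pi_n$ is separated. Two rounds reproduce it up to a shift of the index, so \eqref{eq:drift} forces $\Phi\le C$. Steps 1 and 2 again apply to all earlier dates.

\textbf{Step 5 (conclusion).} If $A$ has $k$ wins in $h$ and $k+d$ wins in $h'$, Markov's inequality gives
\[
[1-V_B(h)][1-V_A(h')]=\Pr(Y<k)\Pr(X\ge k+d)\le\Pr(X-Y\ge d)\le C2^{-d}.
\]
This is \eqref{eq:disc}. Now fix $d$ with $2^d\ge4C$ and put $\alpha:=\phi(1)^d/2$. Suppose that $R<\alpha$. By Lemma~\ref{lem:step}, every history of length at most $d$ has $S<1/2$, so it is undecided and nonterminal. Let $h$ consist of $d$ wins by $B$, and $h'$ of $d$ wins by $A$. The left side of \eqref{eq:disc} then exceeds $1/4$, a contradiction. \qed

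\subsection{Proof of Theorem~\ref{thm:tow}}

\textbf{Step 1 (stationary solutions on $\mathbb Z$).} This step follows \citet{Ham}. For lotteries, $\psi(\theta)=\theta^2/(\theta+2)$ and $\chi(\theta)=\theta+2\theta^2$ are increasing bijections of $(0,\infty)$. Given $\theta_0\in[2/3,3/2]$, define $(\theta_i)_{i\in\mathbb Z}$ by $\psi(\theta_{i+1})=\chi(\theta_i)$. Define positive numbers $u_i,v_i$ by $u_0:=\theta_0[1-\phi(\theta_0)]$, $v_0:=\phi(1/\theta_0)$ and
\begin{equation}\label{eq:uv}
\frac{u_i}{u_{i-1}}=\frac{1-\phi(\theta_i)}{\phi(\theta_i)}=\frac{1+2\theta_i}{\theta_i^2},\qquad
\frac{v_i}{v_{i-1}}=\frac{\phi(1/\theta_i)}{1-\phi(1/\theta_i)}=\frac1{\theta_i^2+2\theta_i}.
\end{equation}
By induction $u_i/v_i=\chi(\theta_i)$, and hence $(u_{i-1}+u_i)/(v_{i-1}+v_i)=\theta_i$. So any sequence with $P_{i+1}-P_i=(u_i,-v_i)$ satisfies $P_i=\zeta(P_{i+1},P_{i-1})$.

Since $\theta_{i+1}>\theta_i+2\theta_i^2$, we have $\theta_i\to\infty$ as $i\to\infty$, uniformly in $\theta_0$. Symmetrically, $\theta_i\to0$ as $i\to-\infty$. By \eqref{eq:uv}, the series $\sum_iu_i$ and $\sum_iv_i$ converge uniformly in $\theta_0$. Let $M(\theta_0)$ be the first divided by the second. Exchanging the players gives $M(1/\theta_0)=1/M(\theta_0)$.

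Hammond discovered that $M$ is not identically one. We verify this at $\theta_0=3/2$, where solving the successive quadratics gives the following rounded values.
\begin{center}\small
\begin{tabular}{cccccccc}
\toprule
$i$&$-4$&$-3$&$-2$&$-1$&$0$&$1$&$2$\\
\midrule
$\theta_i$&$<10^{-6}$&0.001324&0.052204&0.369620&1.5&7.582576&124.5419\\
$u_i$&0.000000&0.000105&0.042417&0.54&0.96&0.269909&0.004352\\
$v_i$&0.000209&0.078820&0.735721&0.84&0.16&0.002202&0.000000\\
\bottomrule
\end{tabular}
\end{center}
Because $\theta_3>3\times10^4$ and $\theta_{-4}<10^{-6}$, each omitted term is less than $10^{-4}$ times its inner neighbor. The omitted terms of each series thus total less than $10^{-6}$. Hence $\sum_iu_i<1.8168<1.8169<\sum_iv_i$, and $M(3/2)<1<M(2/3)$.

\textbf{Step 2 (values that favor $A$).} Let $p:=\lfloor N/2\rfloor$, and restrict both sums to $-p\le i<2N-p$. For large $N$, their ratio is still below one at $\theta_0=3/2$ and above one at $\theta_0=2/3$. By continuity, some $\theta_0$ makes the two sums equal. Their common value is at least $v_{-1}+v_0=1$. Divide all increments by it, set $P_{-p}:=(0,1)$, and assign the value $P_{x+N-p}$ to the lead $x\in[-N,N]$.

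These values satisfy \eqref{eq:zeta}, with positive stakes and the correct terminal payoffs. By uniform convergence of the series, the value at any fixed lead tends to $(1,0)$ as $N\to\infty$.

\textbf{Step 3 (these are equilibrium values).} Prescribe the efforts of Lemma~\ref{lem:single} at each lead. They are bounded away from zero. Under the prescribed play the contest has finite expected length, so payoffs equal the stated values.

A deviation with infinite expected cost is unprofitable. Consider one with finite expected cost. Almost surely, if play never ends, the deviator's effort tends to zero and his chance of winning a battle is eventually below $1/2$. Generate the outcomes from independent uniform draws, with the deviator losing when the draw exceeds that chance. Almost surely there are infinitely many runs of $2N$ draws above $1/2$, so the contest ends. By \eqref{eq:zeta}, the deviator's stated value minus his accumulated cost is a supermartingale. Dominated convergence shows that his payoff is at most the stated value.

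Call this equilibrium $E^A$, and call its mirror image $E^B$.

\textbf{Step 4 (selection by the history).} By Lemma~\ref{lem:axes}, some regular contest $\mathcal C$ has $R<\epsilon$. Let $T$ bound its length, and take $N>T$. Let the players follow the tree of $\mathcal C$ during the first battles of the tug-of-war. When $\mathcal C$ would award the prize to $\ell$, they switch permanently to $E^\ell$. Earlier efforts are determined by backward induction.

The lead at a switch is at most $T$ in absolute value. As $N\to\infty$, the values at the finitely many switching histories therefore converge to the terminal payoffs of $\mathcal C$. By continuity of $\zeta$, for large $N$ all earlier stakes are positive and $R<\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:td}}

\textbf{Part (i).} Let $E$ be the event that play reaches both sets, and let $Z_\ell$ be $\ell$'s realized share of the prize. Stopping at the first visit to $H_\ell^-$ and discarding earlier costs, we see that $\ell$'s payoff is at most $\epsilon+\mathbb E[Z_\ell\mathbf 1_{E^c}]$. Since $Z_A+Z_B=1$, we get $R\le2\epsilon+\Pr(E^c)\le3\epsilon$.

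For sharpness, let $\epsilon=2^{-j}$ and $0<s<\epsilon$. By Lemma~\ref{lem:axes}, there are contests with payoffs near $(0,2s)$ and $(2s,0)$. A coin toss between them is a contest $\mathcal C$ with payoffs near $(s,s)$. Precede it by up to $j$ battles, in which any win by $A$ starts $\mathcal C$ and $j$ wins by $B$ give the prize to $A$. These battles have negative stakes, so $\mathcal C$ is reached with probability $1-\epsilon$. The equilibrium has $(\epsilon,0)$-transient dominance, and $R$ can be made arbitrarily close to $\epsilon+2\epsilon(1-\epsilon)$. Now let $j\to\infty$.

\textbf{Part (ii).} Consider a battle at $h$ whose stakes are not both zero. Let $q\le1/2$ be the probability of an upset. The difference $\Delta_A-\Delta_B$ equals $S$ after a win by $A$ minus $S$ after a win by $B$. So the favorite's win leads to the larger sum, which we call $S^+$.

We have $S(h)\ge uS^+$, where $u=1/2$ in a coin toss and otherwise, by \eqref{eq:zeta}, $u=\phi(\max\{\theta,1/\theta\})$. In both cases $u\ge\max\{\phi(1),1-2q\}$, by \eqref{eq:phi}. Using $-\log(1-2q)\le4q\log2$ when $q\le1/4$, and $u\ge\phi(1)$ when $q>1/4$, we obtain
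\[
-\log u\le4q\log(1/\phi(1))=\nu q/2 .
\]
Hence $S(h)^{1/\nu}\ge(1-q/2)(S^+)^{1/\nu}$.

Let $S_t$ and $U_t$ be the sum of values and the number of upsets after $t$ battles, held constant once the contest ends. The last inequality shows that $2^{-U_t}S_t^{1/\nu}$ is a supermartingale. Now $1-S_t$ is the expected remaining effort, and total effort is integrable. So $S_t\to1$ in probability, and $\tau:=\min\{t:S_t>\epsilon\}$ is almost surely finite. Optional stopping gives
\[
\Pr(U_\tau\le k)\le2^k(R/\epsilon)^{1/\nu}\le\epsilon.
\]
If $U_\tau>k$, the history at date $\tau-1$ is nonterminal, has $S\le\epsilon$, and contains at least $k$ upsets. Let both $H_A^-$ and $H_B^-$ be the set of all histories with these three properties. \qed

\subsection{Proof of Proposition~\ref{prop:perm}}

For $\theta\ge1$ we have $1-\phi=(1-\gamma)(1+r\gamma)\ge(1+r/2)(1-\gamma)$. Bernoulli's inequality gives
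\begin{equation}\label{eq:bern}
\gamma(\theta)\ge\phi(\theta)^\beta,\qquad \beta:=2/(2+r)<1.
\end{equation}
Put $\delta:=\epsilon/(4K)$. Since $\beta<1$, we can choose the integer $K\ge2$ so large that $(1-\delta^\beta)^K\le\epsilon$. Then choose $\eta\in(0,\epsilon^2/8)$ so small that $\delta/\eta\ge1$ and $\phi(\delta/\eta)\ge\max\{1/2,1-\epsilon\}$. By Lemma~\ref{lem:axes}, some regular contest $\mathcal C_0$ has payoffs $(a^0,b^0)$ with $\epsilon/8<a^0<\epsilon/4$ and $0<b^0<\eta$.

Given $\mathcal C_j$, with payoffs $(a^j,b^j)$ satisfying $a^j<3\epsilon/4$ and $0<b^j<\eta$, consider streaks with fallback $\mathcal C_j$. Let $n$ be the last index in \eqref{eq:streak} with $m_n\ge\delta$, and let $\mathcal C_{j+1}$ be the $n$-streak. For $i\le n$ we have $\theta_i\ge\delta/\eta$. Thus $m_n\le2m_{n+1}<2\delta<m_0$, so $n\ge1$ and
\[
a^j<a^{j+1}<a^j+2\delta,\qquad 0<b^{j+1}<b^j.
\]
By \eqref{eq:bern} and \eqref{eq:streak}, player $A$ completes the streak with probability
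\[
\prod_{i<n}\gamma(\theta_i)\ge(m_n/m_0)^\beta\ge\delta^\beta.
\]

The construction can be repeated $K$ times, and $\mathcal C_K$ has $R<\epsilon/4+2K\delta+\eta<\epsilon$. Play reaches $\mathcal C_0$ with probability at most $(1-\delta^\beta)^K\le\epsilon$. Otherwise $A$ wins the prize, and at every battle along the way $V_A>\epsilon/8$, $V_B<\epsilon^2/8$ and $\gamma(\theta)\ge1-\epsilon$. \qed

\end{document}
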